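\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Coordinates Adapted to Vector Fields: Separate Analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Hartogs-type theorem for vector fields. Finitely many $C^1$ vector fields spanning the tangent spaces of a $C^2$ manifold are real analytic in suitable coordinates if and only if each is analytic along the integral curves of each of the others, with radius of convergence locally bounded below. It suffices to test along a subfamily whose flows act transitively. For smooth vector fields no spanning hypothesis is needed, and the criterion is a Cauchy--Hadamard condition on the brackets $\ad_{X_i}^mX_j$. We also prove a quantitative, diffeomorphism invariant version. These results strengthen theorems of Street, which assume joint analyticity of the structure functions.
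\end{abstract}

\section{Introduction}
Let $X_1,\dots,X_q$ be $C^1$ vector fields on a $C^2$ manifold. If they span every tangent space, we may write $[X_j,X_k]=\sum_l c_{j,k}^lX_l$. Street \cite{St} proved that they are real analytic in some coordinates near a point exactly when the $c_{j,k}^l$ can be chosen so that, on a neighborhood $V$ of the point and for some $s>0$,
\begin{equation}\label{nelson}
\sum_{m\ge0}\frac{s^m}{m!}\sum_{i_1,\dots,i_m}\sup_V|X_{i_1}\cdots X_{i_m}c_{j,k}^l|<\infty .
\end{equation}
His main theorem is a quantitative form of this, in which the charts serve as scaling maps in sub-Riemannian geometry. We consider three questions about the hypothesis.
\begin{enumerate}[(i)]
\item Are the mixed derivatives in \eqref{nelson} needed, or do the pure powers $X_i^mc_{i,j}^k$ suffice?
\item Is it enough to differentiate along a few of the vector fields, such as the generators of a H\"ormander system? Can the spanning hypothesis be dropped?
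\item Are uniform bounds needed, or only a uniform radius of convergence?
\end{enumerate}
We show that pure powers suffice, that any transitive subfamily may be used, and that only the radius matters. For smooth vector fields we also remove the spanning hypothesis. For example, smooth vector fields satisfying H\"ormander's condition are simultaneously real analytic, for some analytic structure, if and only if the function
\begin{equation}\label{CH}
L(x):=\max_{i,j}\ \limsup_{m\to\infty}\Big(\frac{|\ad_{X_i}^mX_j(x)|}{m!}\Big)^{1/m}
\end{equation}
is locally bounded. Street's quantitative theorem likewise remains true when joint analyticity is replaced by bounds on pure powers.

\subsection{The role of separate analyticity}
The closest earlier work is \cite{St}, which builds on \cite{SS}. For Zygmund spaces, sharp criteria are given by Street \cite{StII} and, starting from H\"older vector fields, by Street and Yao \cite{SY}; these use mixed derivatives. Beauchard, Le Borgne, and Marbach \cite{BLM} characterize the transitive Lie algebras of formal vector fields which have a convergent realization, by a factorial bound on \emph{all} iterated brackets at a point.

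There is also a linear theory, in which the analytic structure is given and one studies a function $u$. Nelson \cite{Ne} derived analyticity from bounds like \eqref{nelson}. Pure powers suffice for coordinate vector fields (Bernstein; see Browder \cite{Br}) and for real analytic H\"ormander vector fields (Helffer and Mattera \cite{HM}, following \cite{DH}). De la Llave \cite{dlL} treated transverse foliations with analytic leaves. These results do not answer our questions, because for us the analytic structure is the unknown.

The main new step is a reduction to the linear theory. We show that harmonic coordinates are analytic along all of the flows \emph{at once}. In these coordinates the flows extend to complex time, and the coefficients of the vector fields are separately analytic.

Several ingredients are borrowed. Harmonic coordinates come from DeTurck and Kazdan \cite{DK}, and were used for vector fields in \cite{SY}. Proving analyticity by inserting a parameter through a localized diffeomorphism is a device of Masuda and Angenent; see \cite{EPS}. Proposition \ref{linear} is a quantitative $C^1$ version of the linear results above. Its proof follows the FBI transform method of \cite{BCT} and the propagation along complex curves of Hanges and Treves \cite{HT}. The use of Baire's theorem and Hartogs' lemma to dispense with bounds is classical in separate analyticity; see \cite{Si}.

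\medskip\noindent\textbf{Outline of the paper:} Section \ref{defs} contains the definitions. Section \ref{results} states the qualitative and quantitative results and discusses their sharpness. Section \ref{earlier} records what we use from \cite{SS,St}. The proofs are in Section \ref{proofs}.

\section{Analyticity Along Flows}\label{defs}
\subsection{Euclidean Space}
We write $B(a)\subset\R^n$ and $\Delta(\rho)\subset\C$ for the open ball and disc centered at $0$, and $v\cdot w=\sum v_kw_k$ on $\C^n$. A \emph{modulus} is a nondecreasing function $\omega\geq 0$ with $\omega(0+)=0$. As in \cite{St}, if $f(t)=\sum f_\alpha t^\alpha$ on $B(s)$, we set $\|f\|_{\mathscr A^{n,s}}=\sum|f_\alpha|s^{|\alpha|}$.

Let $f$ be defined near $0\in\R$, with values in a finite dimensional vector space. If $f$ is analytic at $0$, then $\rad f$ denotes the radius of convergence of its Taylor series. Otherwise $\rad f:=0$.

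\subsection{Manifolds}
Let $M$ be a connected, second countable $C^2$ manifold of dimension $n\geq1$. Let $X_1,\dots,X_q$ be $C^1$ vector fields on $M$, with local flows $F_i^t=e^{tX_i}$. Fix $1\le r\le q$. A \emph{chain} from $x$ is an expression
\[
\Psi(t_1,\dots,t_N)=F_{i_N}^{t_N}\circ\cdots\circ F_{i_1}^{t_1}(x),\qquad 1\le i_k\le r .
\]
It \emph{stays in} $U$ if all $N$ of its arcs lie in $U$. We call $X_1,\dots,X_r$ \emph{transitive} if any two points of $M$ are joined by a chain. This holds if they span every tangent space and, by Chow's theorem, if they are smooth and satisfy H\"ormander's condition.

Define
\[
W_{i,j}(t,x):=\big((F_i^t)^*X_j\big)(x)=dF_i^t(x)^{-1}X_j(F_i^tx)\in T_xM,
\qquad
R(x):=\min_{i\le r,\ j\le q}\rad W_{i,j}(\cdot,x).
\]
These definitions use no analytic structure and are invariant under $C^1$ changes of coordinates. We have $\partial_tW_{i,j}=(F_i^t)^*[X_i,X_j]$. So if $[X_i,X_j]=\sum_kc_{i,j}^kX_k$, then
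\begin{equation}\label{ode}
\partial_tW_{i,j}(t,x)=\sum_kc_{i,j}^k(F_i^tx)\,W_{i,k}(t,x),\qquad W_{i,j}(0,x)=X_j(x).
\end{equation}
Also,
\begin{equation}\label{cocycle}
W_{i,j}(s+t,x)=dF_i^s(x)^{-1}W_{i,j}(t,F_i^sx).
\end{equation}
Hence, if $R>0$ everywhere, $W_{i,j}(\cdot,x)$ is real analytic on its whole interval of definition, and equals its Taylor series at $0$ at those points of the interval where $|t|<R(x)$.

\section{Results}\label{results}
\subsection{Qualitative Results}
\begin{thm}[The Local Theorem]\label{local}
Suppose $X_1,\dots,X_q$ span every tangent space. Take $r=q$ and $x_0\in M$. The following are equivalent:
\begin{enumerate}[(i)]
\item There is a $C^2$ chart near $x_0$ in which $X_1,\dots,X_q$ are real analytic.
\item $R$ is bounded below by a positive constant near $x_0$.
\item There are $\rho>0$, a neighborhood $V$ of $x_0$, and functions $c_{i,j}^k:V\to\R$ with $[X_i,X_j]=\sum_kc_{i,j}^kX_k$, such that $\rad\big(t\mapsto c_{i,j}^k(F_i^tx)\big)\ge\rho$ for all $x\in V$ and all $i,j,k$.
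\end{enumerate}
\end{thm}

In (iii), $c_{i,j}^k$ is tested only along $X_i$, and neither bounds nor regularity across the curves is assumed. Condition \eqref{nelson} immediately implies (iii).

\begin{thm}[The Global Theorem]\label{global}
Suppose $X_1,\dots,X_r$ are transitive and that one of the following holds:
\begin{enumerate}[(A)]
\item $X_1,\dots,X_q$ span the tangent space at some point;
\item $M$ and $X_1,\dots,X_q$ are $C^\infty$.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}[(i)]
\item $M$ has a real analytic structure, compatible with its $C^1$ structure, for which $X_1,\dots,X_q$ are real analytic.
\item $R$ is locally bounded below by positive constants.
\end{enumerate}
The structure in (i) is unique. It is compatible with the $C^2$ structure if $X_1,\dots,X_q$ span every tangent space, and with the $C^\infty$ structure in case (B).
\end{thm}

By Sussmann's theorem \cite{Su}, each orbit of a family of smooth vector fields is a connected, immersed, smooth submanifold to which the vector fields are tangent.

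\begin{cor}\label{smooth}
Let $X_1,\dots,X_q$ be any smooth vector fields on a smooth manifold, and let $O$ be one of their orbits. Then $O$ has a real analytic structure, compatible with its smooth structure, for which $X_1,\dots,X_q$ are real analytic, if and only if the function $L$ in \eqref{CH} is locally bounded on the manifold $O$.
\end{cor}

In particular, the relations $\ad_{X_i}^NX_j=0$ (for some $N$ and all $i,j$) force analyticity on every orbit, whatever the dimension of the Lie algebra generated.

\subsection{Quantitative Results}\label{quantsec}
We use the setting of \cite[Section 3.2]{St}. Let $X=X_1,\dots,X_q$ be $C^1$ vector fields on a $C^2$ manifold $\mathfrak M$. Fix $x_0\in\mathfrak M$, $\xi>0$, and $\zeta\in(0,1]$, and let $n\geq1$ be the dimension of the span of the $X_j(x_0)$. The Carnot--Carath\'eodory ball $B_X(x_0,\xi)$ consists of the endpoints of absolutely continuous paths $\gamma:[0,1]\to\mathfrak M$ from $x_0$ with $\gamma'=\xi\sum a_jX_j(\gamma)$ and $\|\sum a_j^2\|_{L^\infty}<1$. It carries the Carnot--Carath\'eodory topology.

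Assume $[X_j,X_k]=\sum_lc_{j,k}^lX_l$ on this ball, with $c_{j,k}^l$ bounded and continuous. The ball is then an $n$-dimensional $C^2$ manifold whose tangent spaces are spanned by the $X_j$ \cite[Proposition 3.1]{St}. Choose the following.
\begin{itemize}
\item A sublist $X_{J_0}=X_{j_1},\dots,X_{j_n}$, independent at $x_0$, such that every wedge product of $n$ of the vectors $X_j(x_0)$ equals $X_{j_1}(x_0)\wedge\dots\wedge X_{j_n}(x_0)$ times a number of modulus at most $\zeta^{-1}$.
\item $\eta>0$ such that $\Phi(t):=e^{t\cdot X_{J_0}}x_0$ exists for $t\in B(\eta)$.
\item $\delta_0>0$ with this property. Let $\delta\le\delta_0$, let $X_{J_0}$ be independent at $y\in B_{X_{J_0}}(x_0,\xi)$, and suppose $e^{t\cdot X_{J_0}}y$ exists in $B_{X_{J_0}}(x_0,\xi)$ for all $|t|<\delta$. Then $e^{t\cdot X_{J_0}}y\ne y$ for $0<|t|<\delta$.
\end{itemize}
The Key Assumption of \cite{St} is that $\|c_{j,k}^l\circ\Phi\|_{\mathscr A^{n,\eta}}<\infty$. We replace it by the following.

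\medskip\noindent\textbf{Separate Assumption:} There are $1\le r\le q$ and $K,\rho>0$ such that:
\begin{enumerate}[(S1)]
\item Each $X_k$ with $k>r$ equals $[X_i,X_j]$ for some $i\le r$ and $j<k$.
\item On $B_X(x_0,\xi)$, $|X_i^mc_{j,k}^l|\le K\rho^{-m}m!$ for $i\le r$, $m\ge0$, and all $j,k,l$.
\item On $B_X(x_0,\xi)$, $X_ic_{j,k}^l$ is continuous and bounded by $K$ for all $i,j,k,l\le q$.
\end{enumerate}
Derivatives are taken along integral curves. When $r=q$, (S1) is vacuous and the bound in (S3) is a case of (S2), up to changing $K$. When $r<q$, (S1) describes the usual list of commutators of a H\"ormander system.

A constant is \emph{admissible} if it depends only on upper bounds for $q$, $\zeta^{-1}$, $\xi^{-1}$, $\eta^{-1}$, $\delta_0^{-1}$, $K$, and $\rho^{-1}$. All these quantities are invariant under $C^2$ diffeomorphisms.

\begin{thm}[The Quantitative Theorem]\label{quant}
Under the Separate Assumption, there are admissible constants $\eta'\in(0,\eta]$ and $C$ with $\|c_{j,k}^l\circ\Phi\|_{\mathscr A^{n,\eta'}}\le C$ for all $j,k,l$. Consequently all conclusions of \cite[Theorem 3.10]{St} hold with admissible constants. In particular, there are admissible $\eta_1,\xi_2,C>0$ such that:
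\begin{enumerate}[(a)]
\item $\Phi$ is a $C^2$ diffeomorphism from $B(\eta_1)$ onto an open subset of $B_X(x_0,\xi)$ containing $B_X(x_0,\xi_2)$.
\item The vector fields $Y_j=\Phi^*X_j$ satisfy $\|Y_j\|_{\mathscr A^{n,\eta_1}}\le C$ for $1\le j\le q$.
\item $Y_{J_0}=(I+A)\nabla$, where $A(0)=0$ and $\|A\|_{\mathscr A^{n,\eta_1}}\le\frac12$.
\end{enumerate}
\end{thm}

Conversely, the Key Assumption implies (S2) and (S3) on a smaller ball, by \cite[Corollary 4.4]{St}.

\subsection{More on the assumptions}
\begin{example}[A positive radius at each point is not enough]
On $\R^2$ let $f=x^2y\,e^{-1/(x^2+y^2)}$, $X_1=\partial_x$, and $X_2=e^f\partial_y$, so that $[X_1,X_2]=f_xX_2$. Take $r=2$. Away from the origin the vector fields are analytic. The integral curves through the origin are the axes, on which $f_x=0$. By \eqref{ode}, $R>0$ everywhere. In a chart making $X_1,X_2$ analytic near the origin, $f_x$ would be analytic. This is impossible, since $f_x$ vanishes to infinite order at the origin without vanishing near it.
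\end{example}

\begin{example}[Transitivity is needed]
Let $f(y)=e^{-1/y^2}$, $X_1=\partial_x$, $X_2=\partial_y+xf(y)\partial_x$, and $r=1$. Then $[X_1,X_2]=f(y)X_1$ and $R\equiv\infty$. As above, no chart near the origin makes $X_1,X_2$ analytic.
\end{example}

\begin{rmk}
Theorem \ref{global} covers the full setting of \cite{St} and all smooth transitive families. We do not know whether it holds for transitive $C^1$ vector fields which span at no point. Nor do we know whether (S3) can be dropped from Theorem \ref{quant} when $r<q$.
\end{rmk}

\section{Results from earlier papers}\label{earlier}
Both statements are in the setting of Section \ref{quantsec}, without the Separate Assumption. Their constants depend only on upper bounds for $q,\zeta^{-1},\xi^{-1},\eta^{-1},\delta_0^{-1}$, and $K$. They are used only for Theorem \ref{quant}.

\begin{prop}[{\cite[Theorem 4.7]{SS}}]\label{SS}
Suppose the $c_{j,k}^l$ and $X_ic_{j,k}^l$ are continuous and bounded by $K$. Then there are $\eta_*,C>0$ such that $\Phi$ is a $C^2$ diffeomorphism from $B(\eta_*)$ onto an open subset of $B_X(x_0,\xi)$, $\|\Phi^*X_j\|_{C^1(B(\eta_*))}\le C$ for all $j$, and $\Phi^*X_{J_0}=(I+A)\nabla$ with $\sup\|A\|\le\frac12$.
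\end{prop}

\begin{prop}[{\cite[Theorem 3.10]{St}}]\label{Street}
If $|c_{j,k}^l|\le K$ and $\|c_{j,k}^l\circ\Phi\|_{\mathscr A^{n,\eta}}\le K$, then (a)--(c) of Theorem \ref{quant} hold.
\end{prop}

\section{Proofs}\label{proofs}
Section \ref{holo} collects three facts about holomorphic functions. Section \ref{fbi} treats the linear problem, and Section \ref{harm} reduces the nonlinear problem to it. The theorems are deduced in Sections \ref{pfquant} and \ref{pfqual}.

\subsection{Holomorphic Functions}\label{holo}
\begin{lemma}\label{two}
Let $f$ be holomorphic on $\Delta(\rho)$ with $|f|\le A$, and let $0<\varepsilon\le A$.
\begin{enumerate}[(a)]
\item If $|f|\le\varepsilon$ on $(-\rho,\rho)$, then $|f(z)|\le\varepsilon^{1-2|z|/\rho}A^{2|z|/\rho}$ for $|z|\le\rho/2$.
\item If $|f|\le\varepsilon$ on an interval of length $\ell$ in $[-\rho/2,\rho/2]$, then $|f(0)|\le\varepsilon^\kappa A^{1-\kappa}$, where $\kappa=\kappa(\ell/\rho)\in(0,1)$.
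\item Suppose $f$ also depends on a parameter $x$, with the same bound $A$, and $f(t,\cdot)$ has modulus $\omega$ for real $t$. Then $f(z,\cdot)$ has modulus $(2A\omega)^{1/2}$ for $|z|\le\rho/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) are the two constants theorem. For (a), the harmonic measure of the semicircle at a point $z$ of the upper half of $\Delta(1)$ is $\frac2\pi\arg\frac{1+z}{1-z}$, which is at most $2|z|$ when $|z|\le\frac12$. For (c), apply (a) to $f(\cdot,x)-f(\cdot,y)$.
\end{proof}

\begin{lemma}\label{interp}
Let $f:\Delta(\rho)\to L^2(B(a))$ be holomorphic with norm at most $1$, and suppose $\|f(t)\|_{C^{k,1/2}(B(a))}\le1$ for real $t$. Then there are $\rho',C>0$, depending only on $n,k,a,\rho$, such that for $|\beta|\le k$ the function $\partial_x^\beta f(z,x)$ is continuous on $\Delta(\rho')\times B(a/2)$, holomorphic in $z$, and bounded by $C$.
\end{lemma}
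\begin{proof}
Let $\varphi_\nu$ be a standard mollifier at scale $2^{-\nu-1}a$, and put $g_\nu=\partial^\beta(\varphi_{\nu+1}-\varphi_\nu)*f$. For $x\in B(a/2)$, $g_\nu(\cdot,x)$ is holomorphic and bounded by $C2^{\nu(k+n/2)}$. On the real axis it is bounded by $C2^{-\nu/2}$. Lemma \ref{two}(a) gives $|g_\nu|\le C2^{-\nu/4}$ for $|z|<\rho':=\rho/(8k+4n+4)$. So $\partial^\beta f=\partial^\beta\varphi_0*f+\sum_{\nu\geq0} g_\nu$ converges uniformly.
\end{proof}

\begin{lemma}\label{hartogs}
Let $f(t,y)=\sum a_m(y)t^m$ be real analytic near $(0,0)\in\R\times\R^n$, and suppose $\rad f(\cdot,y)\ge\rho$ for all real $y$ near $0$. If $|T|<\rho$, then $\sum a_m(y)T^m$ is real analytic near $y=0$.
\end{lemma}
\begin{proof}
We may take $\rho$ finite. For some $b>0$ and $C\ge1/\rho$, the $a_m$ are holomorphic near the closure of $\Delta(b)^n$, and $v_m:=\frac1m\log|a_m|\le\log C$ there for $m\ge1$. Shrinking $b$, we have $\limsup v_m\le-\log\rho$ on $[-b,b]^n$.

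For $y\in\Delta(b/2)^n$, let $\mu_y$ be the product over $k$ of the harmonic measures at $y_k$ of the half of $\Delta(b)$ containing $y_k$; use a point mass if $y_k$ is real. Then $v_m(y)\le\int v_m\,d\mu_y$, and $\mu_y([-b,b]^n)\ge1-2\sum|y_k|/b$. By Fatou's lemma,
\[
\limsup_m v_m(y)\le-\log\rho+\tfrac2b\textstyle\sum_k|y_k|\,\log(C\rho).
\]
Fix $\rho'\in(|T|,\rho)$. Hartogs' lemma on sequences of subharmonic functions now gives $v_m\le-\log\rho'$ for all large $m$, on a fixed complex neighborhood of $0$. The series converges uniformly there.
\end{proof}

\subsection{Identifying Real Analytic Functions}\label{fbi}
\begin{defn}
Vector fields $Y_1,\dots,Y_r$ near $0\in\R^n$, with flows $F_i^t$, satisfy \emph{condition (N)}, with constants $N_\epsilon$ and $\gamma_\epsilon>0$, if the following holds. For each small $\epsilon>0$ and each unit vector $\theta$ there are $i_0\le r$ and
\[
g=F_{i_N}^{t_N}\circ\dots\circ F_{i_1}^{t_1},\qquad 0\le N\le N_\epsilon,\quad|t_k|\le\epsilon,
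\]
such that the chain $g(0)$ stays in $B(\epsilon)$ and $|\theta\cdot(g^*Y_{i_0})(0)|\ge\gamma_\epsilon$.
\end{defn}

In this subsection and the next, a constant or modulus is \emph{controlled} if it depends only on $n,q,a,\rho,K,\omega$ and the constants in (N). The letters $C,c$ denote positive controlled constants.

\begin{prop}\label{linear}
For $i\le r$ let $F_i:\Delta(\rho)\times B(a)\to\C^n$ be $C^1$ in $y$, with $F_i(0,y)=y$. Assume:
\begin{enumerate}[(L1)]
\item $F_i$ and $D_yF_i$ are holomorphic in $z$ and bounded by $K$, and $D_yF_i(z,\cdot)$ has modulus $\omega$.
\item For real $t$, $F_i(t,\cdot)$ is real, and agrees with the flow of $Y_i:=\partial_zF_i(0,\cdot)$ while that flow stays in $B(a)$. The vector fields $Y_1,\dots,Y_r$ satisfy (N).
\end{enumerate}
Let $u$ be continuous on $B(a)$. Suppose there are continuous functions $U_i$ on $\Delta(\rho)\times B(a)$, holomorphic in $z$ and bounded by $1$, with $U_i(t,y)=u(F_i(t,y))$ whenever $t$ is real and $F_i(t,y)\in B(a)$. Then there is a controlled $b>0$ such that $u|_{(-b,b)^n}$ extends holomorphically to $\Delta(b)^n$, with $|u|\le C$.
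\end{prop}

\begin{proof}
Let $\delta\in(0,1)$, to be chosen in Step 4; until then constants do not depend on $\delta$. For $\lambda\ge0$ and $w,\theta\in\C^n$ define
\[
\phi(v,\theta)=\frac{\I\,\theta\cdot v}{\delta}-\frac{v\cdot v}{\delta^2},
\qquad
T_\lambda(w,\theta)=\int_{B(a)}e^{\lambda\phi(w-y,\theta)}u(y)\,dy .
\]

\emph{Step 1: deforming the contour.}
Fix $\psi\in C_c^\infty(B(a))$ with $0\le\psi\le1$ and $\psi=1$ on $B(a/2)$. For $i\le r$ put $\Theta_z(y)=F_i(z\psi(y),y)$. By Cauchy's estimates there is a controlled $\rho_1\le\rho/2$ such that $\|D\Theta_z-I\|\le\frac14$ for $|z|<\rho_1$. For real $z$, $\Theta_z$ is then a diffeomorphism of $B(a)$, so
\[
T_\lambda(w,\theta)=\int_{B(a)}e^{\lambda\phi(w-\Theta_z(y),\theta)}\,U_i(z\psi(y),y)\det D\Theta_z(y)\,dy .
\]
The right side is holomorphic in $z$, so the identity holds on $\Delta(\rho_1)$. Therefore
\begin{equation}\label{contour}
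|T_\lambda(w,\theta)|\le C\exp\Big(\lambda\sup_{y\in B(a)}\re\phi(w-\Theta_z(y),\theta)\Big),\qquad|z|<\rho_1 .
\end{equation}
Set $\epsilon=\min\{\rho_1/4,a/8\}$ and $\Lambda=2^{N_\epsilon}$. In Steps 2 and 3, $x\in B(a/4)$, $\theta$ is real with $|\theta|\le\Lambda$, and $s=|x-y|$.

\emph{Step 2: slow growth along complexified trajectories.}
Let $H_i^z(x,\theta)=\big(F_i(z,x),\,D_yF_i(z,x)^{-\top}\theta\big)$, which is holomorphic in $z\in\Delta(\rho_1)$. We claim that, if $8\Lambda\delta\le a/4$,
\begin{equation}\label{growth}
|T_\lambda(H_i^z(x,\theta))|\le Ce^{\sigma\lambda},\qquad\sigma:=16\Lambda^2\omega(8\Lambda\delta).
\end{equation}
Put $\theta'=D_yF_i(z,x)^{-\top}\theta$ and $v=F_i(z,x)-\Theta_z(y)=\Theta_z(x)-\Theta_z(y)$. Then $|v-(x-y)|\le s/4$, so $\re(v\cdot v)\ge s^2/4$ and $|\theta'\cdot v|\le2\Lambda s$. Hence $\re\phi(v,\theta')\le0$ when $s\ge8\Lambda\delta$.

When $s\le8\Lambda\delta$, the segment from $x$ to $y$ lies in $B(a/2)$, so $|v-D_yF_i(z,x)(x-y)|\le\omega(s)s$. Since $\theta'\cdot D_yF_i(z,x)(x-y)=\theta\cdot(x-y)$ is real, $|\im(\theta'\cdot v)|\le2\Lambda\omega(s)s$. Thus $\re\phi(v,\theta')\le\sigma$. Now \eqref{contour} gives \eqref{growth}.

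\emph{Step 3: decay at noncharacteristic covectors.}
There is a controlled $c_*>0$ such that, for all $\delta$ below a controlled constant,
\begin{equation}\label{decay}
|\theta\cdot Y_i(x)|\ge\gamma_\epsilon/2\quad\Longrightarrow\quad|T_\lambda(x,\theta)|\le Ce^{-c_*\lambda}.
\end{equation}
To see this, take $z=\I\tau\delta$, with $\tau\in[-1,1]$ of the sign opposite to $\theta\cdot Y_i(x)$. Then $\Theta_z(y)=y+\I\tau\delta\psi(y)Y_i(y)+O(\tau^2\delta^2)$, and so
\[
\re\phi(x-\Theta_z(y),\theta)\le\tau\psi(y)\,\theta\cdot Y_i(y)-\frac{s^2}{2\delta^2}+C\tau^2 .
\]
By (L1) and Cauchy's estimates, $Y_i$ is bounded and Lipschitz. So for $s\le\delta$ and $\delta$ small, the right side is at most $-|\tau|\gamma_\epsilon/4+C\tau^2$. For $s\ge\delta$ it is at most $C|\tau|-\frac12$. A small controlled choice of $|\tau|$ gives \eqref{decay}, by \eqref{contour}.

\emph{Step 4: propagation.}
Let $\theta$ be a real unit vector, and let $i_0,\dots,i_N$ and $t_1^*,\dots,t_N^*$ be given by (N). Define
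\[
(x_0,\theta_0)=(x,\theta),\qquad(x_k,\theta_k)=H_{i_k}^{t_k}(x_{k-1},\theta_{k-1}).
\]
For $x=0$ and $t=t^*$, we have $\theta_N\cdot Y_{i_0}(x_N)=\theta\cdot(g^*Y_{i_0})(0)$. The maps $H_i^t$ have a controlled modulus in $(t,x,\theta)$. So there is a controlled $\ell\le\rho_1/4$ such that, whenever $|x|\le\ell$ and all $|t_k-t_k^*|\le\ell$,
\[
x_k\in B(a/4),\qquad|\theta_k|\le\Lambda,\qquad|\theta_N\cdot Y_{i_0}(x_N)|\ge\gamma_\epsilon/2 .
\]
Let $\kappa=\kappa(\ell/\rho_1)$ be as in Lemma \ref{two}(b). None of $\ell,\kappa,c_*$ depends on $\delta$, while $\sigma\to0$ as $\delta\to0$. Fix a controlled $\delta$ for which Steps 2 and 3 apply and $N_\epsilon\sigma\le\kappa^{N_\epsilon}c_*/2$. Put
\[
c_k=\kappa^{N-k}c_*-(N-k)\sigma\ \ge\ \kappa^{N_\epsilon}c_*/2 .
\]

We claim $|T_\lambda(x_k,\theta_k)|\le Ce^{-c_k\lambda}$ for all such $x$ and $t$. For $k=N$ this is \eqref{decay}. Assume it for $k$, and fix $x,t_1,\dots,t_{k-1}$. The function $z\mapsto T_\lambda(H_{i_k}^z(x_{k-1},\theta_{k-1}))$ is holomorphic on $\Delta(\rho_1)$. It is bounded by $Ce^{\sigma\lambda}$ there, and by $Ce^{-c_k\lambda}$ on $[t_k^*-\ell,t_k^*+\ell]$. Lemma \ref{two}(b) bounds its value at $0$ by $Ce^{-(\kappa c_k-\sigma)\lambda}\le Ce^{-c_{k-1}\lambda}$. This proves the claim. The case $k=0$ reads
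\begin{equation}\label{alldecay}
|T_\lambda(x,\theta)|\le Ce^{-c\lambda}\qquad\text{for real }|x|\le\ell,\ |\theta|=1,\ \lambda\ge0 .
\end{equation}
Each function $y_ku/K$ satisfies the same hypotheses as $u$. So \eqref{alldecay} also holds with $y_ku$ in place of $u$, with the same $\delta$.

\emph{Step 5: inversion.}
We use a form of the standard FBI inversion formula. For $\mu\ge0$ put
\[
P_\mu(v)=(2\pi)^{-n}e^{-\mu\,v\cdot v/\delta}\int_{|p|\le\mu}e^{\I p\cdot v}\,dp,
\qquad u_\mu(x)=\int_{B(a)}P_\mu(x-y)u(y)\,dy .
\]
Each $u_\mu$ is entire, and $u_0=0$. The Fourier transform of $P_\mu$ is the indicator function of $\{|p|\le\mu\}$ convolved with a Gaussian probability density of variance $2\mu/\delta$. It takes values in $[0,1]$ and tends to $1$ pointwise. Hence $u_\mu\to u$ in $L^2(B(a))$ as $\mu\to\infty$.

Since $(v\cdot v)e^{\I p\cdot v}=-\I\Div_p(ve^{\I p\cdot v})$, the divergence theorem gives
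\[
\partial_\mu P_\mu(v)=(2\pi)^{-n}\mu^{n-1}\int_{|\theta|=1}\Big(1+\frac{\I\,\theta\cdot v}{\delta}\Big)e^{\delta\mu\,\phi(v,\theta)}\,d\theta .
\]
So $|\partial_\mu u_\mu|\le Ce^{C\mu}$ on $\Delta(\ell/n)^n$. At the real points of this polydisc, \eqref{alldecay} for $u$ and the $y_ku$ gives $|\partial_\mu u_\mu|\le Ce^{-c\mu}$. Applying Lemma \ref{two}(a) in one variable after another, we obtain $|\partial_\mu u_\mu|\le Ce^{-c\mu/2}$ on $\Delta(b)^n$, for a controlled $b$. The desired extension is $\int_0^\infty\partial_\mu u_\mu\,d\mu$.
\end{proof}

\subsection{Harmonic Coordinates}\label{harm}
\begin{prop}\label{core}
Let $Y_1,\dots,Y_q$ be $C^1$ vector fields on $B(2a)$, and let $K\rho\le a$. Define $F_i^t$ and $W_{i,j}$ from these vector fields. Assume:
\begin{enumerate}[(H1)]
\item $\|Y_j\|_{C^1}\le K$, and $\sum_j(\theta\cdot Y_j(x))^2\ge|\theta|^2/K$ for all $x\in B(2a)$ and $\theta\in\R^n$.
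\item For $i\le r$, $j\le q$, and $x\in B(a)$, the function $W_{i,j}(\cdot,x)$ extends from $(-\rho,\rho)$ to a holomorphic function on $\Delta(\rho)$ bounded by $K$. For real $t$, $W_{i,j}(t,\cdot)$ has modulus $\omega$.
\item $Y_1,\dots,Y_r$ satisfy (N).
\end{enumerate}
Then there are a controlled $b>0$ and a $C^1$ diffeomorphism $h$ from a neighborhood of $0$ onto $(-b,b)^n$, with $h(0)=0$, such that each $h_*Y_j$ extends holomorphically to $\Delta(b)^n$ with a controlled bound.

The same conclusion holds for $u\circ h^{-1}$ whenever $u$ is continuous on $B(2a)$ and, for all $i\le r$ and $x\in B(a)$, the function $t\mapsto u(F_i^tx)$ extends from $(-\rho,\rho)$ to a holomorphic function on $\Delta(\rho)$ bounded by $K$.
\end{prop}

\begin{proof}
Below, $\rho'$ is a controlled radius which is decreased finitely many times. By Lemma \ref{two}(c), $W_{i,j}(z,\cdot)$ has a controlled modulus for $|z|<\rho'$.

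\emph{Step 1: the coordinates.}
For a list $Z=Z_1,\dots,Z_q$ of spanning vector fields put
\[
G[Z]=\sum_jZ_jZ_j^\top,\qquad S[Z]=(\det G[Z])^{-1/2}G[Z].
\]
If $\Theta$ is an orientation preserving $C^1$ diffeomorphism, then
\[
S[\Theta^*Z]=(\det D\Theta)\,D\Theta^{-1}(S[Z]\circ\Theta)D\Theta^{-\top}.
\]
So, by a change of variables, if $f$ is a weak solution of $\Div(S[Z]\nabla f)=0$, then $f\circ\Theta$ is a weak solution of the corresponding equation for $\Theta^*Z$.

By (H1), $S:=S[Y]$ is Lipschitz and uniformly elliptic, with controlled constants. For $0<a_1\le a$, solve on $B(1)$
\[
\Div\big(S(a_1x)\nabla w^k\big)=-\Div\big((S(a_1x)-S(0))e_k\big),\qquad w^k|_{\partial B(1)}=0 .
\]
The Schauder theory for divergence form equations \cite[Theorems 8.16, 8.33, 8.34]{GT} gives a solution with $\|w\|_{C^{1,1/2}}\le Ca_1$. Set $h(x)=x+a_1(w(x/a_1)-w(0))$. For a small controlled $a_1$ we have, on $B(a_1)$,
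\[
\Div(S\nabla h^k)=0,\qquad h(0)=0,\qquad\|Dh-I\|\le\tfrac12,\qquad\|h\|_{C^{1,1/2}}\le C .
\]
In particular, $h$ is a $C^1$ diffeomorphism onto its image, and $h(B(a_1/4))\supseteq B(a_1/8)$.

\emph{Step 2: $h$ is analytic along each flow, in the $H^1$ sense.}
Fix $i\le r$ and $\psi\in C_c^\infty(B(a_1))$ with $0\le\psi\le1$ and $\psi=1$ on $B(a_1/2)$. Put $\Theta_t(x)=F_i^{t\psi(x)}(x)$. Since $Y_i(F_i^sx)=DF_i^s(x)Y_i(x)$,
\[
D\Theta_t(x)=DF_i^s(x)\big|_{s=t\psi(x)}\,\big(I+tY_i(x)\nabla\psi(x)^\top\big).
\]
For real $|t|<\rho'$, $\Theta_t$ is therefore a $C^1$ diffeomorphism of $B(a_1)$, equal to the identity near the boundary. Moreover $\Theta_t^*Y_j=Z_j(t,\cdot)$, where
\[
Z_j(z,x):=\big(I+zY_i(x)\nabla\psi(x)^\top\big)^{-1}W_{i,j}(z\psi(x),x).
\]
By (H2), $Z_j$ is holomorphic in $z\in\Delta(\rho')$, and $|Z_j(z,\cdot)-Y_j|\le C|z|$. Hence $S_z:=S[Z(z,\cdot)]$ is holomorphic with values in $L^\infty$, and $\|S_z-S\|_{L^\infty}\le C|z|$.

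By a Neumann series, $\Div(S_z\nabla\,\cdot):H_0^1(B(a_1))\to H^{-1}(B(a_1))$ has a bounded inverse, holomorphic in $z\in\Delta(\rho')$. So there is a unique $h_z\in h+H_0^1$ whose components satisfy $\Div(S_z\nabla h_z^k)=0$, and $z\mapsto h_z\in H^1$ is holomorphic with a controlled bound. For real $t$, $h\circ\Theta_t$ solves the same problem. Consequently
\begin{equation}\label{hflow}
h_t=h\circ F_i^t\quad\text{on }B(a_1/2),\qquad t\in(-\rho',\rho').
\end{equation}

\emph{Step 3: from $H^1$ to $C^1$.}
Put $V_j(z)=Dh_z\,W_{i,j}(z,\cdot)$. This is a bounded holomorphic function with values in $L^2(B(a_1/2))$. By \eqref{hflow},
\begin{equation}\label{Vflow}
V_j(t)=(Y_jh)\circ F_i^t\qquad\text{for real }t .
\end{equation}
Thus $h_t$ and $V_j(t)$ are bounded in $C^{0,1/2}$ for real $t$. By Lemmas \ref{interp} and \ref{two}(c), $h_z$ and $V_j(z)$ are bounded on $\Delta(\rho')\times B(a_1/4)$, holomorphic in $z$, and have a controlled modulus in $x$. For small $z$, (H1) and (H2) allow us to write
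\[
Dh_z=\Big(\sum_jV_j(z)W_{i,j}(z,\cdot)^\top\Big)\Big(\sum_jW_{i,j}(z,\cdot)W_{i,j}(z,\cdot)^\top\Big)^{-1}.
\]
So $Dh_z$ has the same three properties.

\emph{Step 4: conclusion.}
For $y\in B(a_1/8)$ put $\widetilde F_i(z,y)=h_z(h^{-1}(y))$, using the family $h_z$ built from $Y_i$. By Step 3, these maps satisfy (L1) with controlled data. By \eqref{hflow}, they extend the flows of the $h_*Y_i$. Condition (N) passes from $Y_i$ to $h_*Y_i$ because $\|Dh-I\|\le\frac12$. So (L2) holds.

The coefficients of $h_*Y_j$ are the entries of $(Y_jh)\circ h^{-1}$. By \eqref{Vflow}, their compositions with $\widetilde F_i(t,\cdot)$ have the bounded, continuous extensions $V_j(z)\circ h^{-1}$, holomorphic in $z$. After division by a controlled constant, Proposition \ref{linear} applies to them. It also applies to $u\circ h^{-1}$, since the extensions of $u\circ F_i^t$ are continuous on $\Delta(\rho/4)\times B(a)$ by Lemma \ref{two}(c). Restricting $h$ completes the proof.
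\end{proof}

\subsection{The Quantitative Theorem}\label{pfquant}
\begin{proof}[Proof of Theorem \ref{quant}]
Here $C$ denotes admissible constants. Apply Proposition \ref{SS} and work on $B(\eta_*)$. Put $a=\eta_*/2$ and $Y_j=\Phi^*X_j$, and write $c_{j,k}^l$ for $c_{j,k}^l\circ\Phi$. We verify the hypotheses of Proposition \ref{core} with admissible data.

Condition (H1) is part of Proposition \ref{SS}. By (S3) and $\nabla=(I+A)^{-1}Y_{J_0}$, the $c_{j,k}^l$ are Lipschitz with an admissible constant. By (S2) and Taylor's theorem, there is an admissible $\rho'$ such that, for $i\le r$ and $x\in B(a)$, the function $t\mapsto c_{j,k}^l(F_i^tx)$ extends holomorphically to $\Delta(\rho')$ with bound $2K$. The linear system \eqref{ode} and Gr\"onwall's inequality then give (H2), with $\omega(s)=Cs$.

We turn to (N). Fix a small $\epsilon$ and a unit vector $\theta$. By (H1), $|\theta\cdot Y_k(0)|\ge1/C$ for some $k\le q$. Suppose, more generally, that $|\theta\cdot Y_k(x)|\ge\gamma$, where $x\in B(a)$, $|\theta|\le2^q$, and $k>r$. Write $Y_k=[Y_i,Y_j]$ as in (S1), and put $p(t)=\theta\cdot W_{i,j}(t,x)$. Then $|p'(0)|\ge\gamma$, and $|p''|\le C$ on $[-\rho'/2,\rho'/2]$ by (H2).

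Let $\tau=\min\{\epsilon,\gamma\}/C'$, with $C'$ large and admissible. Then $|p(\tau)-p(0)|\ge\gamma\tau/2$, so $|p(t)|\ge\gamma\tau/4$ for $t=0$ or $t=\tau$. Now $p(t)=\theta'\cdot Y_j(F_i^tx)$, where $\theta'=DF_i^t(x)^{-\top}\theta$ and $|\theta'|\le2|\theta|$. We have thus replaced $(x,\theta,k,\gamma)$ by $(F_i^tx,\theta',j,\gamma\tau/4)$, with $j<k$. After at most $q$ such steps the index is at most $r$. If $C'$ is large, the resulting chain stays in $B(\epsilon)$. This proves (N), with $N_\epsilon=q$ and $\gamma_\epsilon$ depending only on $\epsilon$ and admissible constants.

Proposition \ref{core} now gives $h$ and an admissible $b$ such that $h_*Y_j$ and $c_{j,k}^l\circ h^{-1}$ extend holomorphically to $\Delta(b)^n$, bounded by $C$. By the existence theorem for holomorphic ODEs, there is an admissible $b'\le\eta_*$ such that $E(t)=e^{t\cdot h_*Y_{J_0}}0$ is a holomorphic map $\Delta(b')^n\to\Delta(b)^n$. Since $e^{t\cdot Y_{J_0}}0=t$, we have $E(t)=h(t)$ for $t\in B(b')$. Hence $c_{j,k}^l=(c_{j,k}^l\circ h^{-1})\circ E$ extends holomorphically to $\Delta(b')^n$, bounded by $C$.

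Cauchy's estimates give $\|c_{j,k}^l\|_{\mathscr A^{n,\eta'}}\le2^nC$ for $\eta'=\min\{\eta,b'/2\}$. Thus the Key Assumption holds with $\eta'$ in place of $\eta$, and Proposition \ref{Street} finishes the proof.
\end{proof}

\subsection{Qualitative Results}\label{pfqual}
We first show that transitivity localizes. Call a nonempty embedded $C^1$ submanifold \emph{integral} if $X_1,\dots,X_r$ are tangent to it. The maximal rank argument in (b) is the usual one from the proof of Chow's theorem.

\begin{lemma}\label{trans}
Suppose $X_1,\dots,X_r$ are transitive and $R>0$ everywhere.
\begin{enumerate}[(a)]
\item There is no integral submanifold of dimension less than $n$.
\item For each open $U$ and $x\in U$, there are a chain $\Psi$ from $x$ and a point $t^*$ such that $\Psi(t^*)$ stays in $U$, $\Psi(t^*)=x$, and $\Psi$ is a submersion at $t^*$.
\item In any $C^2$ chart centered at any point, $X_1,\dots,X_r$ satisfy (N).
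\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\Sigma$ be integral, of dimension $k<n$. By Peano's theorem on $\Sigma$ and uniqueness of integral curves in $M$, the flows $F_i^t$, $i\le r$, preserve $\Sigma$ locally for small $t$. Hence $W_{i,j}(t,y)\in T_y\Sigma$ for $y\in\Sigma$, $i,j\le r$, and small $t$. By analyticity in $t$, this holds whenever $F_i^ty$ is defined. So $F_i^T(\Sigma)$ is again integral, whenever $F_i^T$ is defined on $\Sigma$.

Fix $x\in\Sigma$. We claim that any chain $\Psi$ from $x$ maps a neighborhood of any point $t^*$ of its domain into a $k$-dimensional integral submanifold. Suppose by induction that the first $N-1$ arcs end in such a submanifold $\Sigma'$, for $t$ near $t^*$. After shrinking $\Sigma'$, the submanifold $\Sigma''=F_{i_N}^{t_N^*}(\Sigma')$ is integral. It is locally preserved by $F_{i_N}^{t_N-t_N^*}$, so $\Psi(t)\in\Sigma''$ for $t$ near $t^*$. This proves the claim. The points reachable from $x$ therefore lie in a countable union of $k$-dimensional submanifolds, which has measure zero. This contradicts transitivity.

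(b) Among all pairs $(\Psi,t^*)$ such that $\Psi(t^*)$ is a chain from $x$ staying in $U$, choose one for which $d\Psi(t^*)$ has maximal rank $k$. The rank is constant near $t^*$, so $\Psi$ maps a small neighborhood of $t^*$ onto a $k$-dimensional $C^1$ submanifold. This submanifold is integral, since otherwise appending an arc of length zero would raise the rank. By (a), $k=n$. Appending the reversed chain returns us to $x$ and keeps the rank equal to $n$.

(c) Apply (b) with $U=B(\epsilon)$. Each vector $\partial_{t_k}\Psi(t^*)$ has the form $(g^*X_{i_k})(x)$, where $g$ retraces the last $N-k$ arcs backwards from $x$. These finitely many vectors span $T_xM$. Subdividing the arcs so that all times are at most $\epsilon$ gives (N).
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
If (i) holds, $W_{i,j}$ is jointly analytic in $(t,x)$, which gives (ii). Assume (ii). Call a $C^1$ chart $h$ \emph{adapted} if $h_*X_1,\dots,h_*X_q$ are real analytic. Let $\Omega$ be the union of the domains of adapted charts.

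\emph{Step 1: $\Omega$ is nonempty.}
Take a small closed coordinate ball $\overline U$; in case (A), choose it so that $X_1,\dots,X_q$ span on it. Take $\rho>0$ such that, on $\overline U$, $R>\rho$ and the flows are defined in the coordinate patch for $|t|\le\rho$. Let $E_K$ be the set of $x\in\overline U$ for which every $W_{i,j}(\cdot,x)$, $i\le r$, extends from $(-\rho,\rho)$ to a holomorphic function on $\Delta(\rho)$ bounded by $K$. The sets $E_1,E_2,\dots$ cover $\overline U$, and they are closed by Montel's theorem. By Baire's theorem, one of them contains an open ball $U'$.

In case (A), center the coordinates at a point of $U'$. After shrinking $a$ and $\rho$ and enlarging $K$, (H1) and (H2) hold; the modulus comes from uniform continuity on compact sets. Lemma \ref{trans}(c) gives (H3). Proposition \ref{core} yields an adapted chart.

In case (B), choose $x_1\in U'$ at which the Lie algebra generated by $X_1,\dots,X_r$ has its maximal rank on $U'$. The rank is constant near $x_1$. By the Frobenius theorem and Lemma \ref{trans}(a), it equals $n$. Append to $X_1,\dots,X_q$ finitely many iterated commutators which span at $x_1$. For real $t$, the pullback of such a commutator by $F_i^t$ is the corresponding commutator of the vector fields $W_{i,j}(t,\cdot)$. These vector fields are bounded in every $C^k$ norm, uniformly in $|t|<\rho$. By Lemma \ref{interp}, any fixed finite number of their $x$-derivatives are bounded and holomorphic in $z$, for small $z$ and $x$ near $x_1$. So (H2) holds near $x_1$ for the enlarged list, and we conclude as in case (A).

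\emph{Step 2: $\Omega=M$.}
Let $h$ be an adapted chart with $h(x)=0$, and suppose $R\ge\rho$ near $x$. Let $i\le r$ and $|T|<\rho$, with $F_i^Tx$ defined. The function $f(t,y)=dh\,W_{i,j}(t,h^{-1}y)$ is real analytic near $(0,0)$, because it can be computed from the analytic vector fields $h_*X_i$ and $h_*X_j$. For real $y$ near $0$, $f(T,y)$ is the sum of the Taylor series of $f(\cdot,y)$. By Lemma \ref{hartogs}, $f(T,\cdot)$ is real analytic near $0$. But $f(T,\cdot)=(h\circ F_i^{-T})_*X_j$. So $h\circ F_i^{-T}$ is an adapted chart near $F_i^Tx$.

Since $R$ is bounded below near any compact arc, $\Omega$ contains every integral curve of $X_1,\dots,X_r$ which meets it. By transitivity, $\Omega=M$.

\emph{Step 3: compatibility and uniqueness.}
Let $h_1,h_2$ be adapted charts near $x$. Take $\Psi$ and $t^*$ from Lemma \ref{trans}(b), with $U$ the intersection of their domains. Both $h_1\circ\Psi$ and $h_2\circ\Psi$ are real analytic near $t^*$, being compositions of analytic flows. The first is a submersion, so it has an analytic local right inverse $\iota$. Then $h_2\circ h_1^{-1}=(h_2\circ\Psi)\circ\iota$ is analytic near $h_1(x)$. Thus the adapted charts form a real analytic atlas. It contains every atlas as in (i), which gives uniqueness.

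In case (B), the same argument with $h_1$ a smooth chart shows that adapted charts are smooth. Finally, suppose the $X_j$ span everywhere. If $h$ is adapted, then $X_jh=(h_*X_j)\circ h$ is $C^1$. In a $C^2$ chart, each coordinate vector field is locally a combination of the $X_j$ with $C^1$ coefficients. Hence $h$ is $C^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
If (i) holds, Cramer's rule gives real analytic $c_{i,j}^k$ near $x_0$, and (iii) follows. If (iii) holds, then for each $x\in V$, \eqref{ode} is a linear system whose coefficients extend holomorphically to $\Delta(\rho)$. So $R\ge\rho$ on $V$, which is (ii). If (ii) holds, apply Theorem \ref{global} to a small connected neighborhood of $x_0$. The vector fields are transitive there because they span.
\end{proof}

\begin{proof}[Proof of Corollary \ref{smooth}]
The case where $O$ is a point is trivial. Otherwise take $M=O$ and $r=q$. We have $\partial_t^mW_{i,j}(0,x)=\ad_{X_i}^mX_j(x)$. So $R=1/L$ wherever $R>0$, and necessity follows from Theorem \ref{global}.

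Conversely, suppose $L$ is locally bounded on $O$. By \eqref{cocycle}, the Taylor series of $W_{i,j}(\cdot,x)$ at $s$ has radius of convergence at least $1/L(F_i^sx)$. The Pringsheim--Boas theorem \cite{Bo} states that a smooth function on an interval is analytic if the radii of convergence of its Taylor series are bounded below by a positive constant. Hence each $W_{i,j}(\cdot,x)$ is analytic, $R=1/L$, and case (B) of Theorem \ref{global} applies.
\end{proof}

\end{document}
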